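# The jointly resummed Higgs boson transverse momentum distribution at next-to-leading power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the joint resummation of threshold and recoil logarithms in gluon-fusion Higgs production to the terms suppressed by one power of the Mellin variable $N$. The three highest logarithms at this power are obtained to all orders in $\alpha_s$, in the $gg$ and $qg$ channels, for any impact parameter. In the $qg$ channel the dependence on the impact parameter exponentiates, and we give it in closed form at next-to-leading logarithmic accuracy. The expansions agree with known two- and three-loop results and give new ones at four loops.

## 1. Introduction

Gluon fusion supplies most of the Higgs bosons seen at the LHC, and their transverse momentum $Q_T$ is a central precision observable. Two kinds of logarithm limit fixed-order predictions. Recoil logarithms appear for $Q_T\ll Q=m_h$ and are resummed in the space of the impact parameter $b$. Threshold logarithms appear for $z=Q^2/\hat s\to1$ and are resummed in the space of Mellin moments $N$. Joint resummation [1] treats both together. Kulesza, Sterman and Vogelsang applied it to Higgs production at next-to-leading logarithmic (NLL) accuracy [2].

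At leading power in $N$ the problem is now well understood. The formalism has been extended to NNLL [3,4], and factorization formulas exist to all orders [5]. The soft function [6] and the collinear coefficients [7] are known to three loops.

The $1/N$ terms are not small at the LHC [8], and they include the whole $qg$ channel. In Refs. [2–4] they come from parton evolution and fixed-order collinear coefficients. In the $qg$ channel this misses even the leading logarithms, because the coefficient itself contains such logarithms from two loops on.

All-order results at this power exist for cross sections integrated over $Q_T$:

- For off-diagonal splitting functions and deep-inelastic scattering, three logarithms are known [9,10]. The leading ones have been related to a Sudakov factor for soft quarks [11]. An operator formulation has appeared recently, with an NLL resummation announced [12].
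- For Higgs production in the $gg$ channel, the leading logarithms were derived in Ref. [13], and two more were predicted in Refs. [14,15].
- For Higgs production in the $qg$ channel, the leading logarithms were resummed in Ref. [16].

Here we resum the three highest $1/N$ logarithms of the $Q_T$ distribution in both channels, for every ratio $bQ/N$. To our knowledge this is new, as are its two limits: the all-order large-$N$ form of the recoil coefficients, and the inclusive $qg$ cross section beyond leading logarithms. The use of pole cancellations between terms with different $d$-dimensional scaling is due to Refs. [9–11], and the use of physical evolution kernels to Refs. [14,17]. We claim no novelty for the leading-power part.

## 2. The jointly resummed cross section

In the limit of a large top mass, with the Born factor $\sigma_0^h$ of Ref. [2] and $\tau=Q^2/S_{AB}$, our result is

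$$
\frac{d\sigma^{\rm res}_{AB}}{dQ^2d^2\vec Q_T}=\pi\tau\sigma_0^h\,\delta(Q^2-m_h^2)\int\frac{dN}{2\pi i}\,\tau^{-N}\!\int\frac{d^2b}{(2\pi)^2}\,e^{i\vec Q_T\cdot\vec b}\,H(Q,\mu_s)\,S(N,b,\mu_s)\left[\mathcal C_A\mathcal C_B+\mathcal C'_A\mathcal C'_B\right].\tag{1}
$$

The variables are

$$
\bar N=(N+\tfrac12)e^{\gamma_E},\quad \bar b=\tfrac12bQe^{\gamma_E},\quad \chi^2=\bar N^2+\bar b^2,\quad \rho=\frac{\bar b^2}{\bar N^2},\quad L=\ln\bar N,\quad \mu_s=\frac Q\chi,\quad \mu_c^2=\bar N\mu_s^2 .\tag{2}
$$

This form of $\chi$ appears, without the shift of $N$, in Ref. [4]. We write $a(l)=\alpha_s(l)/4\pi$ and $a=a(\mu_s)$. In $d=4-2\epsilon$ dimensions, $da/d\ln\mu^2=-\epsilon a+\beta(a)$, with $\beta(a)=-\beta_0a^2-\dots$ and $\beta_0=\frac{11}3C_A-\frac23n_f$.

The hard function $H$, evolved from $Q$ to $\mu_s$, contains the Sudakov factor. The function $S$ is the fully differential soft function of Ref. [6] at $\nu=Q/\bar N$. The collinear factors are

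$$
\mathcal C_A=\sum_j\Big[I^{[3]}_{g/j}(N,a)+\frac{c_j-c_j^{[3]}}{N}\Big]f_{j/A}(N,\mu_s).\tag{3}
$$

Here $I_{g/j}$ are the recoil coefficients of Ref. [7], in the rapidity scheme of Ref. [6], at $\mu=Q/\bar b$ and $\nu=Q/\bar N$. The superscript $[3]$ denotes truncation after $a^3$. The functions $c_g$ and $c_q=c_{\bar q}$ are new and are given below. The product $\mathcal C'_A\mathcal C'_B$ is the usual contribution of linearly polarized gluons, which is $\mathcal O(1/N^2)$.

Without the $c_j$, Eq. (1) has N³LL′ accuracy both for $b\to\infty$ and for $N\to\infty$. At one loop,

$$
\ln S=2C_Aa\left[\zeta_2-2\,{\rm Li}_2(\bar b^2/\chi^2)\right].\tag{4}
$$

This changes by $\pi^2\alpha_s/2\pi$ between $b=\infty$ and $b=0$, which accounts for the mismatch noted in Ref. [2].

At large $N$ the anomalous dimensions, defined by $df/d\ln\mu^2=\gamma f$, are

$$
\gamma_{gg}=-A_gL+B_g+\frac{\tilde CL+\tilde D}{N},\qquad \gamma_{gq}=\frac pN,\qquad \delta\equiv\gamma_{qq}-\gamma_{gg}=A_-L-B_-+\mathcal O(1/N).\tag{5}
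$$

Here $\tilde C=-16C_A^2a^2+\dots$, $\tilde D=\mathcal O(a^2)$, $A_-=4\Delta a(1+Ka+\dots)$ and $B_-=\bar\beta a+\dots$. The constants that we need are

$$
\begin{gathered}
\Delta=C_A-C_F,\qquad \bar\beta=\beta_0-3C_F,\qquad K=\left(\tfrac{67}9-2\zeta_2\right)C_A-\tfrac{10}9n_f,\\
j=\tfrac{76}9C_A-8C_F-\tfrac{10}9n_f,\qquad \kappa=2j+(7-2\zeta_2)C_F .
\end{gathered}\tag{6}
$$

Let $W_{ij}(N,b,\mu)$ be the Mellin and Fourier transform of $z^{-1}d\hat\sigma_{ij}/d^2\vec Q_T$ in the $\overline{\rm MS}$ scheme, normalized to the Born term. We define $c_g$ and $c_q$ by

$$
W_{gg}=HS\left(1+\frac{2c_g}N\right),\qquad W_{qg}=W_{gg}\,\frac{c_q}N\qquad(\mu=\mu_s),\tag{7}
$$

up to $\mathcal O(1/N^2)$ at fixed $\rho$. Channels with two incoming quarks are $\mathcal O(1/N^2)$. We call the terms $a^n\Lambda^{2n-r}/N$, where each factor $\Lambda$ is $L$ or $\ln\chi$, the $r$-th *tower*. We also introduce

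$$
E=\int_{\mu_s^2}^{\mu_c^2}\frac{dl^2}{l^2}\left[A_-(a(l))\ln\frac{\mu_c^2}{l^2}-2\bar\beta\,a(l)\right].\tag{8}
$$

The first result is that $b$ enters the highest logarithms only through the scale $\mu_s$. At equal $a$ and $L$,

$$
c_g(\rho)-c_g(0)=\sum_{n\ge2}a^n\,\mathcal O(L^{n-2}),\qquad c_q(\rho)-c_q(0)=e^E\sum_{n\ge2}a^n\,\mathcal O(L^{n-2}).\tag{9}
$$

Both differences start in the fourth tower. Recoil factorization gives $I_{g/j}=\delta_{gj}+c_j(\rho=\infty)/N+\mathcal O(1/N^2)$. Hence Eq. (1) contains the first three towers for all $b$ if we use the following $\rho$-independent functions, and evolve the parton densities with Eq. (5).

In the gluon channel,

$$
c_g=-\frac{16C_A^2}{\beta_0^2}\left[{\rm Li}_2(-\beta_0aL)+\beta_0aL\right]-\frac23C_A(C_A-n_f)\,a^2L .\tag{10}
$$

The omitted terms are $a^2L^0$ and $a^nL^r$ with $n\ge3$, $r\le n-1$.

In the quark channel we define the kernel

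$$
\mathcal K=p+\left[\delta+(\beta(a)-\epsilon a)\,\partial_a\right]c_q .\tag{11}
$$

All its double logarithms exponentiate. That is, $\mathcal K=e^Eh$, where the $a^n$ coefficient of $h$ has degree at most $n-1$ in $L$. At $\epsilon=0$, and up to relative corrections $\mathcal O(a)$ at fixed $aL$,

$$
\mathcal K=2C_Fa\,e^{E}\,e^{\gamma_E\eta}\,\Gamma(1+\eta)\left[e^{-\gamma_E\eta}\,\frac{\Gamma(1-\eta/2)}{\Gamma(1+\eta/2)}\right]^{C_A/\Delta},\qquad \eta=\frac{4\Delta}{\beta_0}\ln(1+\beta_0aL).\tag{12}
$$

This gives the $b$ dependence of the quark channel at NLL in the exponent. For any fixed factorization scale $\mu$,

$$
\frac{W_{qg}}{W_{gg}}\bigg|_{b}-\frac{W_{qg}}{W_{gg}}\bigg|_{b=0}=-\frac1N\int_{Q^2/\chi^2}^{Q^2/\bar N^2}\frac{dl^2}{l^2}\,\mathcal K(a(l),L)\,\exp\left[-\int_{l^2}^{\mu^2}\frac{dl'^2}{l'^2}\,\delta(a(l'))\right].\tag{13}
$$

To separate $c_q$ from $p$ we need $\mathcal K$ in $d$ dimensions. With $y=(1-e^{-\epsilon L})/\epsilon$, and with the $d$-dimensional coupling in $E$, the first three towers follow from

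$$
h=2C_Fa\left(1-\epsilon+\tfrac12\zeta_2\epsilon^2\right)\left\{1+a\left[\kappa-(2j+4\zeta_2\Delta)\,\epsilon y\right]+8\zeta_2\Delta^2a^2y^2\right\}.\tag{14}
$$

Expand $\mathcal K=\sum_r\epsilon^r\mathcal K^{[r]}$ at fixed $L$, and define a linear operator by $\mathcal D\,a^n=\frac1n[\delta+\beta(a)\partial_a]a^n$. Then, at $\epsilon=0$,

$$
c_q=-(a\partial_a)^{-1}\sum_{r\ge1}\mathcal D^{r-1}\mathcal K^{[r]},\qquad p=\sum_{r\ge0}\mathcal D^r\mathcal K^{[r]}.\tag{15}
$$

Both sums are finite at each order in $a$. In terms of the Bernoulli numbers $B_n$, with $B_1=-\frac12$, the first tower is

$$
c_q=\frac{C_F}{2\Delta L}\left[e^{2\Delta aL^2}-\sum_{n\ge0}\frac{B_n}{(n!)^2}\left(-4\Delta aL^2\right)^n\right].\tag{16}
$$

The series is the function introduced by Vogt [9].

### 2.1 Regions of the unfactorized cross section

The derivation rests on four standard inputs, which we do not reprove.

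1. Mass factorization holds in $d$ dimensions.
2. The threshold expansion is a sum over regions [8,18]. Real partons are soft. Loop momenta are hard, soft, or collinear to one beam with virtuality $Q^2/N$. Collinear loops are scaleless unless a soft parton couples to them through a power-suppressed interaction. We use the effective-theory form of this statement, with its renormalization group.
3. Recoil factorization holds for $\bar b\gg\bar N$ [5]. The coefficients in Eq. (9) therefore have limits as $\rho\to\infty$, and are bounded in $\rho$.
4. The $1/N$ term of $\gamma_{gg}$ is linear in $L$ [19]. This is used only for Eq. (10).

Measuring $b$ inserts a phase that depends on soft momenta only, so at fixed $\rho$ it creates no new region.

Through order $1/N$, hard loops enter only through the coefficient $C(\hat s)$ of the leading two-gluon operator. To see this, consider the operator basis of Ref. [20]. The operators suppressed by $N^{-1/2}$ carry quark number in both collinear directions. They need an additional soft quark and contribute beyond our accuracy. Those suppressed by $1/N$ can be combined only with leading-power interactions, for which their collinear loops are scaleless.

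The amplitude is thus a linear functional of $C$. The operator $C(-\partial^2)\,G^{\mu\nu}G_{\mu\nu}$ has this same leading coefficient, and it simply multiplies the amplitude by $C(Q^2)$. Hard loops therefore give one common factor in all channels.

Marking unfactorized quantities by a superscript $0$, we can now write

$$
W^0_{gg}=H^0S^0\left(1+\frac{2X}N\right),\qquad W^0_{qg}=W^0_{gg}\,\frac RN ,\tag{17}
$$

where $X$ and $R$ contain no hard loops. Let $\hat a(l)\propto l^{-2\epsilon}$ be the bare coupling made dimensionless at the scale $l$, in the $\overline{\rm MS}$ normalization. Put $\hat a_s=\hat a(\mu_s)$ and $\hat a_c=\hat a(\mu_c)$. Each soft loop or real parton gives a factor $\hat a_s$, and each collinear loop gives $\hat a_c$. At least one parton is emitted, so $X$ and $R$ have the form

$$
\Phi=\sum_{m\ge1}\sum_{k\ge0}\phi_{mk}(\epsilon,\rho)\,\hat a_s^m\,\hat a_c^k .\tag{18}
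$$

Since $\hat a_c=\hat a_s(1-\epsilon y)$ and $\hat a_s=a+\mathcal O(a^2)$, any such series has three properties.

- **(a)** Its $a^n$ coefficient is a polynomial in $y$ of degree at most $n-1$. The degree is at most $n-2$ if the $m=1$ terms are absent.
- **(b)** The coefficient of $a^ny^{n-1}$ is $(-\epsilon)^{n-1}\phi_{1,n-1}$. All these leading terms are obtained from the $m=1$ part by substituting $\hat a_s\to a$ and $\hat a_c\to-\epsilon ay$.
- **(c)** If $\Phi$ has no poles in $\epsilon$ at fixed $L$, neither do the coefficients of these polynomials. This holds because $L=\sum_{r\ge1}\epsilon^{r-1}y^r/r$ has no poles.

As $\epsilon\to0$ we have $y\to L$. A finite series of the form (18) therefore contains only single logarithms.

### 2.2 One soft emission

The $m=1$ terms contain one real parton, of momentum $k$, and no soft loop. Define $t=(p_1-k)^2$, $\xi=2p_2\cdot k/\hat s$ and $\xi'=-t/\hat s$. Then $1-z=\xi+\xi'$ and $k_T^2=\xi\xi'\hat s$.

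For a gluon at tree level, the squared amplitude equals the Born term at mass $Q$ times the eikonal factor, up to relative order $(1-z)^2$ [21]. Including the flux, the Mellin weight is $z^N d\xi\,d\xi'/(\xi\xi')$. Substitute $(\xi,\xi')=\sqrt z\,(x,x')$. Then $k_T^2=xx'Q^2$, and the weight becomes

$$
e^{-(N+1/2)(x+x')}\,\frac{dx\,dx'}{xx'}
$$

up to relative order $1/N^2$. This is the leading-power integral with $N$ shifted as in Eq. (2). It is contained in $S^0$ and does not contribute to $X$.

The remaining $m=1$ terms are the tree-level emission of a quark, and the emission of either parton dressed with loops collinear to one beam, say $p_1$. They depend on $p_2$ only through its direction, and so are functions of $t$ and $\xi$. Dimensional analysis and homogeneity in the soft momentum then fix their form relative to the Born term:

$$
\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\,\hat a(k_T)\,d\xi\,\frac{d\xi'}{\xi'}\;\mathcal J(|t|),\tag{19}
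$$

where $\mathcal J$ is a power series in $\hat a_t\equiv\hat a(\sqrt{|t|})$.

At fixed $\xi'$, the integral over $\xi$ with the weight $e^{-N(\xi+\xi')-i\vec b\cdot\vec k_T}$ is a Gaussian integral over $\vec k_T$:

$$
\int\frac{d^{2-2\epsilon}k_T}{\pi^{1-\epsilon}}\,e^{-Nk_T^2/|t|-i\vec b\cdot\vec k_T}=\left(\frac{|t|}N\right)^{1-\epsilon}e^{-b^2|t|/4N}.
$$

Its exponent combines with $-N\xi'$ into $-e^{-\gamma_E}|t|/\mu_c^2\equiv-v$. The $m=1$ part of $X$ or $R$ is therefore

$$
\hat a_s\int_0^\infty\frac{dv}v\,(e^{\gamma_E}v)^{-\epsilon}e^{-v}\,\mathcal J(e^{\gamma_E}v\mu_c^2).\tag{20}
$$

A term $\hat a_t^k$ in $\mathcal J$ gives $\hat a_s\hat a_c^k\,e^{-(k+1)\epsilon\gamma_E}\Gamma(-(k+1)\epsilon)$. Thus all coefficients $\phi_{1k}$ are independent of $\rho$, for any number of collinear loops and any $\epsilon$.

At one loop, $\mathcal J$ is read off from the splitting amplitudes of Ref. [22], continued to spacelike $t$. We keep the part that is regular in $\xi$; the part proportional to $\xi^{-\epsilon}$ is the soft loop. In conventional dimensional regularization this gives

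$$
\mathcal J_g=4C_A\,\hat a_t\left[\frac{4C_A}\epsilon-\frac{C_A-n_f}3+\mathcal O(\epsilon)\right]+\dots,\tag{21}
$$

$$
\mathcal J_q=2C_F(1-\epsilon)J^2,\qquad J=1+\hat a_t\left[\frac{2\Delta}{\epsilon^2}+\frac{\bar\beta}\epsilon+j-\zeta_2\Delta+\mathcal O(\epsilon)\right]+\dots\tag{22}
$$

### 2.3 The gluon channel

Mass factorization at $\mu_s$ gives, for $\epsilon<0$,

$$
X=c_g+L\,\mathcal I+\int_0^{\mu_s^2}\frac{dl^2}{l^2}\tilde D,\qquad \mathcal I=\int_0^{\mu_s^2}\frac{dl^2}{l^2}\tilde C=\sum_{n\ge2}a^n\,\frac{16C_A^2(-\beta_0)^{n-2}}{n\,\epsilon^{n-1}}\,[1+\mathcal O(\epsilon)].\tag{23}
$$

The integrals do not depend on $\rho$. Hence $c_g(\rho)-c_g(0)=X(\rho)-X(0)$, which is finite and has no $m=1$ terms. Properties (a) and (c) then give the first relation in Eq. (9).

Next expand the $a^n$ coefficient of $c_g$ in powers of $y$. By (a), the powers $y^r$ with $r\ge n$ come only from $-L\mathcal I$. Their coefficients are $-\mathcal I_n\epsilon^{r-1}/r$, where $\mathcal I_n$ is the $a^n$ coefficient of $\mathcal I$. As $\epsilon\to0$ these vanish for $r>n$, and for $r=n$ they tend to $-16C_A^2(-\beta_0)^{n-2}/n^2$. The sum over $n$ is the dilogarithmic term in Eq. (10).

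At order $a^2$, Eqs. (20) and (21) give the $y$-dependent part of $X$:

$$
a^2y\left[\frac{8C_A^2}\epsilon-\frac23C_A(C_A-n_f)\right].
$$

Its pole cancels against $L\mathcal I$, which independently confirms the value of $\tilde C$. The finite term completes Eq. (10).

### 2.4 The quark channel

The matrix of collinear counterterms solves the evolution equations and equals unity at $\mu=0$. To first order in its off-diagonal element, mass factorization reads

$$
R=\int_0^{\mu_s^2}\frac{dl^2}{l^2}\,p\,U(l)+c_q\,U(\mu_s),\qquad U(l)=\exp\int_0^{l^2}\frac{dl'^2}{l'^2}\,\delta .\tag{24}
$$

Differentiating at fixed $N$, $\rho$ and bare coupling gives $dR/d\ln\mu_s^2=U(\mu_s)\,\mathcal K$, with the finite kernel of Eq. (11).

Now define

$$
F(\mu)=\int_0^{\mu^2}\frac{dl^2}{l^2}\left[A_-\ln\frac{\mu^2}{l^2}-2\bar\beta a(l)\right].
$$

This is a power series in $\hat a(\mu)$ whose coefficients do not depend on $L$. Splitting the integral $F(\mu_c)$ at $\mu_s$ gives

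$$
U(\mu_s)\,e^E=\exp\left[F(\mu_c)-F(\mu_s)-\int_0^{\mu_s^2}\frac{dl^2}{l^2}B_-\right].\tag{25}
$$

The right-hand side is a double series in $\hat a_s$ and $\hat a_c$ that starts with 1. Therefore $h=(dR/d\ln\mu_s^2)/(Ue^E)$ has the form (18). It is also finite, because $\mathcal K$ and $E$ are. By (a) and (c) it contains only single logarithms, which establishes the exponentiation.

The same reasoning applies to

$$
e^{-E}\left[c_q(\rho)-c_q(0)\right]=\frac{R(\rho)-R(0)}{U(\mu_s)\,e^E}.
$$

This is finite and has no $m=1$ terms, which gives the second relation in Eq. (9).

By (b), the leading terms of $h$ are fixed by $J$, whose evolution equation we now derive. The soft operator multiplying $J$ consists of a quark field and Wilson lines along the two beams. The evolution is nonlocal in $t$, so we let it act on a power $|t|^x$.

In Feynman gauge only one soft one-loop diagram has a scale, namely the exchange between the emitted quark and the Wilson line along $p_2$. All other diagrams depend on $k$ through $p_1\cdot k$ alone and vanish by boost invariance. The colour factor of this exchange is $C_A/2$.

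Combine the two quadratic propagators with a parameter $w$, and the two linear ones with $\lambda$ and $\sigma$. Up to a phase, the diagram divided by the tree graph is

$$
\begin{aligned}
s(x)&=-C_A\,\hat a(k_T)\,e^{\epsilon\gamma_E}\,\frac{\Gamma(2+\epsilon-x)}{\Gamma(1-x)}\int_0^1\!dw\,\frac{w^{x-\epsilon}}{(1-w)^{1+\epsilon}}\int_0^\infty\!\frac{d\lambda\,d\sigma\,\lambda^{-x}}{(\lambda+\sigma+\lambda\sigma)^{2+\epsilon-x}}\\
&=-C_A\,\hat a(k_T)\,e^{\epsilon\gamma_E}\,\Gamma(-\epsilon)^2\,\Gamma(1+\epsilon)\,\frac{\Gamma(1+\epsilon-x)\,\Gamma(1-\epsilon+x)}{\Gamma(1-x)\,\Gamma(1-2\epsilon+x)} .
\end{aligned}\tag{26}
$$

At $x=0$ this is the soft part of the splitting amplitude [22].

The pole of $s(x)-s(0)$ is $-C_Aa\,\mathcal H(x)/\epsilon$, where $\mathcal H(x)=\psi(1+x)+\psi(1-x)+2\gamma_E$. The infrared poles of the sum of all diagrams are proportional to the tree graph and so do not depend on $x$. This pole is therefore ultraviolet, and it is cancelled by $J$. Adding the local poles of Eq. (22), we obtain

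$$
\frac{dJ}{d\ln\mu^2}=\left[-\frac{A_-}2\ln\frac{|t|}{\mu^2}+a(\mu)\left(\bar\beta+C_A\,\mathcal H(\partial_{\ln|t|})\right)+\mathcal O(a^2)\right]J .\tag{27}
$$

The nonlocal term agrees with that of the radiative jet function of Ref. [23], after replacing the colour factor $C_F-C_A/2$ of that case by $C_A/2$.

For $\epsilon<0$, the bare $J$ is the limit $\mu\to0$ of the solution with $J(\mu_c)=1+\mathcal O(a)$. The solution is proportional to $(|t|/\mu_c^2)^{x(\mu)}$, with $x(\mu)=\frac12\int_{\mu^2}^{\mu_c^2}A_-\,dl^2/l^2$. In the nonlocal term we use $x$ as the integration variable. Up to corrections $\mathcal O(a)$ at fixed $a/\epsilon$, this gives

$$
J^2=e^{F(\mu_c)}\left(\frac{|t|}{\mu_c^2}\right)^{\eta_0}\left[e^{-\gamma_E\eta_0}\frac{\Gamma(1-\eta_0/2)}{\Gamma(1+\eta_0/2)}\right]^{C_A/\Delta},\qquad \eta_0=\frac{4\Delta}{\beta_0}\ln\left(1-\frac{\beta_0\hat a_c}\epsilon\right).\tag{28}
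$$

In Eq. (20), the derivative with respect to $\ln\mu_s^2$ replaces $dv/v$ by $dv$, after an integration by parts. The integral then yields $e^{\gamma_E\eta_0}\Gamma(1+\eta_0)$, and $e^{F(\mu_c)}$ cancels against Eq. (25). The substitution in (b) turns $\eta_0$ into $\eta$. This gives Eq. (12).

For Eq. (13), integrate $dR/d\ln\mu_s^2=U\mathcal K$ at $\rho=0$ between $Q/\chi$ and $Q/\bar N$, and divide by $U(\mu)$. The integral over $p$ in the factorization formula does not depend on $b$ and drops out. By Eq. (9), restoring $\rho$ at the lower endpoint changes only terms beyond NLL.

We turn to Eq. (14). To count towers we take $L\sim y\sim1/\epsilon\sim a^{-1/2}$. By (a) and (c), $h/a$ is a sum of terms $a^n\epsilon^ry^q$ with $r\ge0$ and $q\le n$. Such a term belongs to tower $1+2n+r-q$. The first three towers therefore need only the following terms.

- The terms $1$, $\epsilon$ and $\epsilon^2$ follow from Eq. (20) at tree level.
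- The terms $ay$ and $a\epsilon y$ follow from Eqs. (20), (22) and (25). The poles of $2J$ cancel against $F(\mu_c)=\hat a_c(4\Delta/\epsilon^2+2\bar\beta/\epsilon)+\dots$. What remains, relative to the tree term, is $\hat a_c(2j+4\zeta_2\Delta)$.
- The term $a^2y^2$ is the term $\zeta_2\eta^2/2$ in Eq. (12).
- The term $a$ defines $\kappa$. It is fixed by Eq. (11), the one-loop value $c_q=2C_Fa$, and the two-loop anomalous dimension [24],

$$
p=2C_Fa+4C_Fa^2\left[\Delta L^2-(\bar\beta+2\Delta)L+\tfrac{109}9C_A-(6+\zeta_2)C_F-\tfrac{16}9n_f\right]+\dots\tag{29}
$$

Together these give Eqs. (6) and (14). The $L$ dependence of Eq. (29) was not used, and it is reproduced.

To obtain Eq. (15), put $a\partial_ac_q=\sum_r\epsilon^ru_r$. Since $p$ does not depend on $\epsilon$, Eq. (11) becomes

$$
\mathcal K^{[0]}=p+\mathcal Du_0,\qquad u_{r-1}=\mathcal Du_r-\mathcal K^{[r]}\quad(r\ge1).
$$

Iteration solves this system, because $\mathcal D$ raises the order in $a$.

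In the first tower, $\mathcal K=2C_Fa\,e^{4\Delta a(L-y)/\epsilon}$. Write

$$
c_q=\frac{C_F}{2\Delta y}\,e^{4\Delta a(L-y)/\epsilon}-\sum_{n\ge0}g_na^n,\qquad g_0=\frac{C_F}{2\Delta y}.
$$

Eq. (11) then gives $g_n(\epsilon)=4\Delta L\,[g_{n-1}(\epsilon)-g_{n-1}(0)]/(n\epsilon)$. The expansion $L/y=\sum_nB_n(-\epsilon L)^n/n!$ now yields Eq. (16).

### 2.5 Fixed-order results and discussion

For the expansion of $E$ it is enough to use $a(\mu_se^{s/2})=ae^{-\epsilon s}/[1+\beta_0a(1-e^{-\epsilon s})/\epsilon]$. Writing $c_q=2C_F\sum_na^nc^{(n)}$, we find $c^{(1)}=1$ and, in the first three towers,

$$
\begin{aligned}
c^{(2)}={}&\tfrac13\Delta L^3+(\Delta-\tfrac12\bar\beta)L^2+(j-\bar\beta+\zeta_2\Delta)L,\\
c^{(3)}={}&\tfrac13\Delta^2L^5+\tfrac1{36}\Delta(8\Delta-31\bar\beta-4\beta_0)L^4\\
&+\left[\tfrac19\Delta(6j+2\kappa+4K-5\bar\beta)+\tfrac{10}3\zeta_2\Delta^2+\tfrac1{18}\bar\beta(11\bar\beta+4\beta_0)\right]L^3,\\
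c^{(4)}={}&\tfrac{23}{135}\Delta^3L^7-\tfrac1{540}\Delta^2(341\bar\beta+93\beta_0)L^6\\
&+\left[\tfrac1{36}\Delta^2(4j+10\kappa+25K+\beta_0-2\bar\beta)+\tfrac{35}9\zeta_2\Delta^3+\tfrac1{720}\Delta(601\bar\beta^2+381\bar\beta\beta_0+36\beta_0^2)\right]L^5 .
\end{aligned}\tag{30}
$$

The last expression predicts the three highest logarithms of the four-loop recoil coefficient $I_{g/q}$.

In the comparisons below, $\ell=\ln(1-z)$. The moments of $\ell^k$ are $(-1)^k[L^k+\frac12k(k-1)\zeta_2L^{k-2}+\dots]/N$.

For $b\to\infty$, Eqs. (10) and (30) give the following logarithms of order $(1-z)^0$ at two loops:

$$
I^{(2)}_{g/q}\to C_F\left[-\tfrac23\Delta\ell^3+(2\Delta-\bar\beta)\ell^2-2(j-\bar\beta)\ell\right],\qquad I^{(2)}_{g/g}\to-4C_A^2\ell^2+\tfrac23C_A(C_A-n_f)\ell .\tag{31}
$$

They agree with Ref. [25]. At the opposite extreme, $b=0$, the same two functions reproduce the $(1-z)^0$ logarithms of the inclusive NNLO cross sections [26]. Together the two comparisons test Eq. (9).

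The second formula in Eq. (15) gives the three-loop splitting function

$$
P_{gq}\big|_{a^3}\to C_F\left\{\tfrac43\Delta^2\ell^4+\Delta\left(8\Delta+\tfrac{10}3\bar\beta\right)\ell^3+\left[3\bar\beta^2+2\Delta(2K+2\kappa-4j+5\bar\beta+2\beta_0)\right]\ell^2\right\}.\tag{32}
$$

This agrees with Ref. [24], although we used no three-loop input. In particular it confirms the $\eta^2$ term of Eq. (12).

For the inclusive cross section at $\mu=Q$, write $W_{qg}=W_{gg}\,\hat c/N$ and take $a=a(Q)$ from here on. Eq. (24) implies

$$
[\delta+\beta(a)\partial_a]\,\hat c=\mathcal K(a(\mu_s),L)\exp\left[-\int_{\mu_s^2}^{Q^2}\frac{dl^2}{l^2}\delta\right]-p .
$$

For $C_A=3$ and $C_F=4/3$ the solution is

$$
\begin{aligned}
\frac{\hat c}{2C_F}={}&a(1-2L)+a^2\left[\tfrac{65}9L^3-\left(\tfrac{59}6-\tfrac{n_f}3\right)L^2-\left(\tfrac{209}3-4n_f-7\zeta_2\right)L\right]\\
&+a^3\left[-25L^5+\left(\tfrac{46685}{324}-\tfrac{1265}{162}n_f\right)L^4+\left(\tfrac{42185}{162}-\tfrac{7970}{81}\zeta_2-\tfrac{1288}{243}n_f-\tfrac{14}{27}n_f^2\right)L^3\right]+\dots
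\end{aligned}
$$

We factor out the Wilson coefficient of the $ggH$ vertex, as in Ref. [8]. To the accuracy needed,

$$
\ln W_{gg}=a(24L^2+48\zeta_2)+a^2(16\beta_0L^3+24KL^2)+16\beta_0^2a^3L^4 .
$$

The coefficient of $(\alpha_s/\pi)^3$ in the $qg$ channel is then

$$
\tfrac{1283}{72}\ell^5+\left(-\tfrac{50515}{7776}+\tfrac{3487}{3888}n_f\right)\ell^4+\left(\tfrac{373831}{3888}-\tfrac{27104}{243}\zeta_2-\tfrac{4051}{729}n_f+\tfrac7{324}n_f^2\right)\ell^3 .\tag{33}
$$

Every term agrees with the direct N³LO calculation, Eq. (2.13) of Ref. [8]. At order $(\alpha_s/\pi)^4$ and for $n_f=5$ we predict

$$
31.93\,\ell^7-31.64\,\ell^6-588.7\,\ell^5 .\tag{34}
$$

Eq. (10) also settles an open coefficient in the inclusive $gg$ channel. Consider the physical kernel $d\ln(W_{gg}f_g^2)/d\ln Q^2$ at $b=0$. Its leading $1/N$ logarithms come from three sources: the shift of $N$ in the leading-power kernel $-\int_{\mu_s^2}^{Q^2}A_g\,dl^2/l^2$, the term $\tilde C$, and the running of $c_g$. With $\lambda=\beta_0aL$ they sum to

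$$
-\frac1N\,\frac{4C_Aa}{1-2\lambda}\left[1+\frac{8C_A}{\beta_0}\ln\frac{1-\lambda}{1-2\lambda}\right].\tag{35}
$$

The coefficients of $-C_A^2\beta_0^{n-1}a^{n+1}L^n/N$ for $n=1,\dots,4$ are

$$
32,\qquad112,\qquad\frac{896}3,\qquad\frac{2152}3 .
$$

The first three are the known values [8,14]. The fourth is the constant $\xi_H^{(4)}$ of Ref. [27], where it is left undetermined and estimated as $670\pm300$. It completes the $\ln^4(1-z)$ term of the N⁴LO cross section given there. Analogous relations for deep-inelastic scattering were proposed by Grunberg [28].

Some limitations remain. The terms of Eq. (12) from $\eta^3$ on rest on Eq. (26) and Ref. [23], and we have not tested them against a fixed-order cross section. They do not enter the first three towers. The fourth tower at finite $\rho$ requires two-loop soft integrals at next-to-leading power, which we have not computed. The small-$z$ logarithms discussed in Ref. [2] are not resummed here. Finally, all our statements concern $(N,b)$ space. Hadronic predictions also need a prescription for the inverse transforms and matching at large $Q_T$ [2,4], and we have made no numerical study of them.
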